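\documentclass[12pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumerate,amsmath,amsthm,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ims}{ims}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\spanne}{span}
\DeclareMathOperator{\htte}{ht}
\DeclareMathOperator{\cf}{cf}

\title{Valdivia compacta and Plichko spaces\\ from trees of arbitrary height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $T$ be a compact tree, of any height, with the coarse wedge topology. We determine all norming $\Sigma$-subspaces of $C(T)^*$ and their norming constants. From this we obtain necessary and sufficient conditions on the order of $T$ for $T$ to be Valdivia, for $C(T)$ to be Plichko, and for $C(T)$ to have a projectional skeleton. Two problems of Somaglia are settled. There is a tree of height $\omega_1\cdot\omega_0$ for which $C(T)$ is not Plichko. Whether his characterization of Valdivia trees remains true at height $\omega_2$ is independent of ZFC, relative to two supercompact cardinals.
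\end{abstract}

\section{Introduction}

Trees with the coarse wedge topology are one of the few known sources of compact spaces that have a retractional skeleton and are not Valdivia. They are therefore natural test spaces for the parallel question about Banach spaces: when is a space with a projectional skeleton Plichko? Background on these classes can be found in \cite{Kal00}, \cite{Kub} and \cite{Kal20}.

Kalenda \cite{Kal02} proved that $C([0,\omega_2])$ is not Plichko. General trees were studied by Somaglia in \cite{S18} and \cite{S20}. By \cite[Theorem 3.2]{S20}, a Valdivia tree has height at most $\omega_2$ and satisfies two conditions on its levels of cofinality $\omega_1$, and these conditions are sufficient when the height is less than $\omega_2$. By \cite[Theorem 4.3]{S20}, $C(T)$ is Plichko when the height is less than $\omega_1\cdot\omega_0$. Problems 3.3 and 4.6 of that paper ask whether the two theorems extend to heights $\omega_2$ and $\omega_1\cdot\omega_0$ respectively. Russo and Somaglia \cite{RS} later treated scattered trees of height less than $\omega_2$. We know of no earlier solution to either problem.

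We replace both theorems by characterizations with no restriction on the height. Let $L$ be the set of nodes whose height has uncountable cofinality, and $R$ the set of those which are not maximal in $T$. Call a subset of $L$ \emph{free} if one can assign distinct predecessors to its elements. We prove the following.
\begin{itemize}
\item $T$ is Valdivia if and only if $R$ is free and each of its nodes has finitely many immediate successors (Theorem \ref{Valdivia}).
\item $C(T)$ has a projectional skeleton if and only if a two-sided derivative exhausts $L$ in finitely many steps. It is Plichko if and only if, in addition, $R$ is the union of a free set and finitely many antichains (Theorem \ref{Plichko}).
\item If each node of $R$ has finitely many immediate successors, the best Plichko constant of $C(T)$ is $2m+1$, where $m$ is the least number of antichains needed (Theorem \ref{Plichko}).
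\end{itemize}
It follows that Problem 4.6 has a negative answer. Problem 3.3 has a negative answer if $2^{\omega_0}\le\omega_2$, and a positive one under a guessing principle whose consistency is due to Mohammadpour and Veli\v{c}kovi\'c \cite{MV}.

The closest work in method is that of Kalenda and Kubi\'s \cite[Section 2]{KK} on compact lines. Our derivative is a version for trees of their internal order, and Lemma \ref{rank} adapts their argument. Lemma \ref{lower} is an estimate of a kind familiar from the theory of averaging operators, see \cite{Ditor} and \cite{KK}.

Section 2 collects facts on trees and free sets. Section 3 describes the norming $\Sigma$-subspaces of $C(T)^*$. This description is applied to Plichko spaces in Section 4 and to Valdivia compacta in Section 5. We first fix the notation.

Banach spaces are real, and $C(K)^*$ is identified with the Radon measures on $K$. We write $\mu(f)=\int f\,d\mu$ for bounded Borel functions $f$. A subspace $S\subset X^*$ is \emph{$\lambda$-norming} if $\|x\|\le\lambda\sup\{|\mu(x)|:\mu\in S,\ \|\mu\|\le1\}$ for all $x\in X$, and \emph{norming} if this holds for some $\lambda$. It is a \emph{$\Sigma$-subspace} if, for some linearly dense $M\subset X$, it consists of all functionals that vanish on all but countably many elements of $M$. The space $X$ is ($\lambda$-)\emph{Plichko} if $X^*$ has a ($\lambda$-)norming $\Sigma$-subspace. A compact space is \emph{Valdivia} if it embeds in some $\mathbb R^\Gamma$ so that its countably supported points are dense in it.

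A \emph{$\lambda$-projectional skeleton} on $X$ is a family $(P_\sigma)$ of projections of norm at most $\lambda$, indexed by a directed set, such that:
\begin{itemize}
\item the ranges are separable and cover $X$;
\item $P_\sigma P_\tau=P_\tau P_\sigma=P_\sigma$ for $\sigma\le\tau$;
\item each increasing sequence $(\sigma_n)$ has a supremum $\sigma$, and $P_\sigma X=\overline{\bigcup_nP_{\sigma_n}X}$.
\end{itemize}
In the last item $P_{\sigma_n}\to P_\sigma$ pointwise. The uniform bound on the norms is no loss of generality \cite[Proposition 9]{Kub}. The skeleton \emph{induces} the subspace $\bigcup_\sigma P_\sigma^*X^*$, which is $\lambda$-norming. We use three known facts about a norming $\Sigma$-subspace $S\subset X^*$.
\begin{enumerate}[(F1)]
\item $S$ is induced by a projectional skeleton \cite[Proposition 21]{Kub}.
\item There is a Markushevich basis $(x_\gamma,\mu_\gamma)_{\gamma\in\Gamma}$ of $X$ such that $S$ is the $\Sigma$-subspace defined by $\{x_\gamma:\gamma\in\Gamma\}$; see \cite[Chapter 4]{Kal00} or \cite[Section 3]{Kal20}. In particular the $\mu_\gamma$ belong to $S$ and separate points, and $\supp x:=\{\gamma:\mu_\gamma(x)\ne0\}$ is countable for each $x\in X$.
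\item No other $\Sigma$-subspace contains $S$. This follows from (F1) and \cite[Lemma 1.4]{Kal20}.
\end{enumerate}

\section{Basic notions on trees and free sets}

All trees have a least element, the root, and every chain in them has a supremum. We write $\htte(t)$ for the order type of $\{s:s<t\}$, $\Lev_\alpha(T)$ for the set of nodes of height $\alpha$, and $\htte(T)$ for the first $\alpha$ with $\Lev_\alpha(T)=\emptyset$. Thus, if $\htte(T)\le\omega_2$, every chain has cardinality at most $\omega_1$. The set of immediate successors of $t$ is $\ims(t)$, and $s\wedge t$ is the greatest common lower bound of $s$ and $t$. We put $V_t=\{s:s\ge t\}$, $v_t=1_{V_t}$ and
\begin{align*}
I&=\{t\in T:\htte(t)\text{ is $0$ or a successor}\},\\
L&=\{t\in T:\cf(\htte(t))\ge\omega_1\},\qquad R=\{t\in L:\ims(t)\ne\emptyset\}.
\end{align*}
We call $T$ an \emph{$r$-tree} if $\ims(t)$ is finite for all $t\in L$. These are the trees with a retractional skeleton \cite[Theorem 3.1]{S18}.

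In the coarse wedge topology $T$ is compact Hausdorff \cite[Corollary 3.5]{Nyi}. A base at $t$ consists of the clopen sets
\[
W_s^F=V_s\setminus\bigcup_{u\in F}V_u,\qquad s\in I,\ s\le t,\ F\subset\ims(t)\text{ finite}.
\]
So $I$ is dense, and the supremum of a nonempty chain lies in its closure. Each $V_t$ is closed and each $V_t\setminus\{t\}$ is open, hence $v_t$ is continuous at all points other than $t$. The functions $v_s$, $s\in I$, are continuous and linearly independent. Their span is dense in $C(T)$ by the Stone--Weierstrass theorem. For $N\subset T$ we put
\[
X_N=\overline{\spanne}\{v_s:s\in I\cap N\}.
\]

\begin{lem}\label{measures}
Let $\mu\in C(T)^*$.
\begin{enumerate}[$(a)$]
\item For every $t\in L$ there is $s<t$ with $|\mu|(V_s\setminus V_t)=0$.
\item The set $\{x\in T:|\mu|(V_x)>0\}$ is a union of countably many chains.
\end{enumerate}
\end{lem}

\begin{proof}
The closed sets $V_s$, $s<t$, decrease to $V_t$. So $|\mu|(V_t)=\inf_{s<t}|\mu|(V_s)$ by regularity, and the infimum is attained because the cofinality is uncountable.

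For $(b)$, the antichains of $Z_k=\{x:|\mu|(V_x)>1/k\}$ have at most $k\|\mu\|$ elements. Given finitely many distinct maximal chains of $Z_k$, each has a node outside all the others, and these nodes form an antichain. So $Z_k$ has finitely many maximal chains.
\end{proof}

\begin{defn}
A map $\rho:A\to T$, where $A\subset L$, is \emph{regressive} if $\rho(t)<t$ for all $t\in A$. The set $A$ is \emph{free} if it admits an injective regressive map.
\end{defn}

The word is borrowed from the theory of transversals \cite{She}. If $\Phi$ assigns a subset of $T$ to each node, we call $G\subset T$ \emph{$\Phi$-closed} if $\Phi(x)\subset G$ for all $x\in G$.

\begin{lem}\label{blocks}
Let $\htte(T)\le\omega_2$, let $\kappa\ge\omega_1$ be a cardinal and $\Phi:T\to[T]^{\le\kappa}$. Then $T$ is covered by a transfinite sequence $(G_\xi)$ of downward closed, $\Phi$-closed sets of cardinality at most $\kappa$. The function $b(x)=\min\{\xi:x\in G_\xi\}$ is non-decreasing, and it is constant on $[s,t]$ whenever $s<t$ and $t\in\Phi(s)$.
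\end{lem}

\begin{proof}
Enumerate $T$, and let $G_\xi$ be the closure of the $\xi$-th node under $\Phi$ and under taking predecessors. Then $s\le t$ implies $b(s)\le b(t)$, and $t\in\Phi(s)$ implies $b(t)\le b(s)$.
\end{proof}

As in \cite{S20}, a set is \emph{$\omega_1$-relatively discrete} if it is a union of at most $\omega_1$ relatively discrete sets.

\begin{lem}\label{free}
\begin{enumerate}[$(a)$]
\item If $R$ is the union of a free set and finitely many antichains, then $\htte(T)\le\omega_2$.
\item Let $\htte(T)\le\omega_2$. If $A\subset L$ admits a regressive map whose fibres have cardinality at most $\omega_1$, then $A$ is free. In particular, a union of at most $\omega_1$ free sets is free.
\item Let $\htte(T)\le\omega_2$. A set $A\subset L\cap\Lev_\alpha(T)$ is free if and only if it is $\omega_1$-relatively discrete.
\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ Otherwise identify the predecessors of a node of height $\omega_2$ with $\omega_2$. All but finitely many ordinals of cofinality $\omega_1$ then lie in the free set, contrary to the pressing down lemma.

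$(b)$ Let $\rho$ be the map and apply Lemma \ref{blocks} with $\kappa=\omega_1$ and $\Phi(x)=\rho^{-1}(x)$. For $t\in A$, the function $b$ equals $b(t)$ on the uncountable interval $[\rho(t),t)$. Each set $\{t\in A:b(t)=\xi\}$ has cardinality at most $\omega_1$, so a recursion of length at most $\omega_1$ chooses distinct nodes from the corresponding intervals. Nodes chosen for different $\xi$ have different values of $b$.

$(c)$ If $B\subset A$ is relatively discrete, each $t\in B$ has a predecessor $s$ with $V_s\cap B=\{t\}$. So $B$ is free, and $(b)$ gives one implication. Conversely, let $\rho$ be injective and regressive on $A$, and put $B_\beta=\{t\in A:\htte(\rho(t))=\beta\}$ for $\beta<\alpha$. For $t\in B_\beta$, the neighbourhood $V_{\rho(t)}$ of $t$ meets $B_\beta$ only in $t$.
\end{proof}

\section{Description of the norming $\Sigma$-subspaces}

For $t\in L$ the function $v_t$ is discontinuous. We shall see that on a norming $\Sigma$-subspace it acts as some continuous function does, and that these continuous functions determine the subspace.

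\begin{defn}
A \emph{jump system} on $T$ is a family $h=(h_t)_{t\in L}$ of real functions on $T$ such that $y_t:=v_t-h_t$ is continuous for each $t\in L$. We put
\begin{gather*}
\|h\|=\sup_{x\in I}\sum_{t\in L}|h_t(x)|,\qquad A(h)=\{t\in L:y_t\ne0\},\\
S(h)=\{\mu\in C(T)^*:\mu(h_t)=0\text{ for all }t\in L\}.
\end{gather*}
\end{defn}

Thus $\mu\in S(h)$ means that $\mu(V_t)=\mu(y_t)$ for all $t\in L$. This section is devoted to the following result.

\begin{thm}\label{Sigma}
Let $T$ be a tree. The map $h\mapsto S(h)$ is a bijection from the set of jump systems with $\|h\|<\infty$ and $A(h)$ free onto the set of norming $\Sigma$-subspaces of $C(T)^*$. The least norming constant of $S(h)$ is $1+2\|h\|$.
\end{thm}

The proof comes at the end of the section. The first three lemmata lead from a subspace to a jump system.

\begin{lem}\label{existence}
If $S\subset C(T)^*$ is induced by a projectional skeleton $(P_\sigma)$, then $S\subset S(h)$ for some jump system $h$.
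\end{lem}

\begin{proof}
Fix $t\in L$. Given $\sigma$, take functionals $\varphi_k$, $k<\omega_0$, separating the points of the range of $P_\sigma$. Apply Lemma \ref{measures}$(a)$ to the countably many measures $P_\sigma^*\varphi_k$. It follows that $P_\sigma v_s$ has a constant value $z_\sigma$ for all sufficiently large $s\in I$ below $t$.

We have $P_\sigma z_\tau=z_\sigma$ for $\sigma\le\tau$. Hence $z_{\sigma_n}=P_{\sigma_n}z_\sigma\to z_\sigma$ whenever $(\sigma_n)$ increases to $\sigma$. So the net $(z_\sigma)$ is Cauchy, since otherwise some increasing sequence would satisfy $\inf_n\|z_{\sigma_{n+1}}-z_{\sigma_n}\|>0$. Its limit $y_t\in C(T)$ satisfies $P_\sigma y_t=z_\sigma$ for all $\sigma$. If $\mu=P_\sigma^*\mu$, then for all sufficiently large $s\in I$ below $t$,
\[
\mu(y_t)=\mu(z_\sigma)=\mu(v_s)=\mu(V_t).
\]
Put $h_t=v_t-y_t$.
\end{proof}

\begin{lem}\label{lower}
Let $h$ be a jump system.
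\begin{enumerate}[$(a)$]
\item If $S(h)$ is $\lambda$-norming, then $1+2\|h\|\le\lambda$.
\item If $\|h\|<\infty$, then $R\setminus A(h)$ is a union of at most $\|h\|$ antichains.
\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ Fix $x\in I$ and a finite set $F\subset L$. Choose pairwise disjoint clopen neighbourhoods $U_z$ of the points $z\in F\cup\{x\}$. For $t\in F$ put $g_t=(v_t-\frac12)1_{U_t}$. The set $V_t\setminus U_t$ is clopen, so
\[
h_t-g_t=1_{V_t\setminus U_t}+\tfrac12\,1_{U_t}-y_t
\]
is continuous. Choose $c_t=\pm1$ with $c_th_t(x)=|h_t(x)|$, and put
\[
f=\tfrac12\,1_{U_x}+\sum_{t\in F}c_t(h_t-g_t)\in C(T).
\]
For $\mu\in S(h)$ we have $|\mu(f)|=|\mu(\frac12 1_{U_x}-\sum_{t\in F}c_tg_t)|\le\frac12\|\mu\|$. Therefore
\[
\tfrac12+\sum_{t\in F}|h_t(x)|=f(x)\le\tfrac\lambda2 .
\]

$(b)$ If $t_1<\dots<t_k$ lie in $R\setminus A(h)$ and $x\in\ims(t_k)$, then $h_{t_i}(x)=1$ for all $i$. So $k\le\|h\|$. Now sort the elements of $R\setminus A(h)$ by their number of predecessors in this set.
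\end{proof}

For $T=[0,\omega_2]$, the height estimate in the next proof gives Kalenda's theorem \cite{Kal02}.

\begin{lem}\label{necessity}
If $S(h)$ contains a norming $\Sigma$-subspace $S$, then $A(h)$ is free.
\end{lem}

\begin{proof}
By Lemma \ref{lower}, $\|h\|<\infty$. Let $(\mu_\gamma)$ be given by (F2). For $t\in L$ the set $\supp y_t$ is countable, so Lemma \ref{measures}$(a)$ gives $\rho(t)\in I$ with $\rho(t)<t$ and
\[
\mu_\gamma(v_{\rho(t)})=\mu_\gamma(V_t)=\mu_\gamma(y_t)\ne0\qquad\text{for all }\gamma\in\supp y_t .
\]
In particular $\supp y_t\subset\supp v_{\rho(t)}$.

We claim that $\htte(T)\le\omega_2$. Suppose that $t^*$ has height $\omega_2$. By the pressing down lemma, $\rho$ has a constant value $s$ on a set $E\subset L$ which is cofinal below $t^*$. After removing a bounded part of $E$, we have $\mu_\gamma(V_t)=\mu_\gamma(V_{t^*})$ for all $t\in E$ and all $\gamma$ in the countable set $\supp v_s$. For the remaining $\gamma$ we have $\mu_\gamma(y_t)=0$. So all $y_t$, $t\in E$, are equal to one function $y$. Given $n$, take $x\in I$ with $n$ elements of $E$ below it and $n$ above it. Then
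\[
\|h\|\ge n|1-y(x)|+n|y(x)|\ge n.
\]
As $n$ is arbitrary, this is a contradiction, and the claim follows.

If $t\in A(h)$ and $\rho(t)=s$, then $\mu_\gamma(V_t)\ne0$ for some $\gamma\in\supp v_s$. By Lemma \ref{measures}$(b)$, each fibre of $\rho$ on $A(h)$ is covered by countably many chains, so it has cardinality at most $\omega_1$. Apply Lemma \ref{free}$(b)$.
\end{proof}

We turn to the opposite direction. Given a jump system $h$, fix a map $\Psi:T\to[T]^{\le\omega_0}$ such that $\Psi(t)$ is a cofinal subset of $\{s:s<t\}$ if $t\notin L$, and $y_t\in X_{\Psi(t)}$ if $t\in L$. Call $N\subset T$ \emph{admissible} if it is $\Psi$-closed and closed under $\wedge$.

Let $N$ be admissible, $s\in I\setminus N$ and $V_s\cap N\ne\emptyset$. Being closed under $\wedge$, the set $V_s\cap N$ has a least element $\tau_N(s)>s$. If this element were outside $L$, then $\Psi(\tau_N(s))$ would contain a smaller element of $V_s\cap N$. Hence
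\begin{equation}\label{tau}
\tau_N(s)\in L\qquad\text{and}\qquad y_{\tau_N(s)}\in X_N .
\end{equation}

\begin{lem}\label{skeleton}
Let $h$ be a jump system with $\lambda:=1+2\|h\|<\infty$. Then $S(h)$ is $\lambda$-norming and $C(T)$ has a $\lambda$-projectional skeleton.
\end{lem}

\begin{proof}
Since $I$ is dense and $h_t$ is continuous off $t$, we have $\sum_{t\ne z}|h_t(z)|\le\|h\|$ for every $z\in T$. So $\Theta(z)=\{t\in L:h_t(z)\ne0\}$ is countable. Let $\mathcal N$ be the family of countable, admissible, $\Theta$-closed sets containing the root. It is cofinal in $[T]^{\le\omega_0}$ and closed under unions of increasing sequences. In particular the spaces $X_N$, $N\in\mathcal N$, cover $C(T)$.

Fix $N\in\mathcal N$. If a finite set $F\subset I$ contains the root, any linear combination of the $v_s$, $s\in F$, takes all its values on $F$. Therefore
\begin{equation}\label{sup}
\|g\|=\sup\{|g(x)|:x\in I\cap N\}\qquad\text{for }g\in X_N .
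\end{equation}
For $t\in L\cap N$ let $t^-=\sup\{s\in N:s<t\}$. Then $t^-<t$ and $t^-\in\overline N$, and either $t^-\in N$ or $t^-\notin L$. For $u\in N$, the difference $v_u(t)-v_u(t^-)$ is $1$ if $u=t$ and $0$ otherwise. In particular $g(t)=g(t^-)$ for $g\in X_N$. For $x\in I\cap N$ define
\[
\mu_x^N=\delta_x-\sum_{t\in L\cap N}h_t(x)(\delta_t-\delta_{t^-}).
\]
This measure is carried by $\overline N$, has norm at most $\lambda$, and satisfies $\mu_x^N(g)=g(x)$ for $g\in X_N$.

We check that $\mu_x^N\in S(h)$. If $u\in L\cap N$, then $y_u\in X_N$, so $h_u(t)-h_u(t^-)$ is $1$ for $t=u$ and $0$ for the other $t\in L\cap N$. Thus $\mu_x^N(h_u)=h_u(x)-h_u(x)=0$. If $u\in L\setminus N$, then $h_u$ vanishes on $N$, because $N$ is $\Theta$-closed. It also vanishes at every $t^-$, by continuity, since $t^-\ne u$. So again $\mu_x^N(h_u)=0$. By \eqref{sup}, $S(h)$ is $\lambda$-norming.

Define a linear map $P_N:\spanne\{v_s:s\in I\}\to X_N$ by
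\[
P_Nv_s=\begin{cases}
v_s&\text{if }s\in N,\\
y_{\tau_N(s)}&\text{if }s\notin N\text{ and }V_s\cap N\ne\emptyset,\\
0&\text{if }V_s\cap N=\emptyset.
\end{cases}
\]
In the second case the open set $V_s\setminus V_{\tau_N(s)}$ misses $\overline N$, and in the third case $V_s$ does. Consequently
\begin{equation}\label{fix}
\mu(P_Nf)=\mu(f)\qquad\text{whenever $\mu\in S(h)$ is carried by }\overline N.
\end{equation}
In particular $(P_Nf)(x)=\mu_x^N(f)$ for $x\in I\cap N$, so $\|P_N\|\le\lambda$ by \eqref{sup}. Hence $P_N$ extends to a projection of $C(T)$ onto $X_N$, and both formulas persist.

Let $N\subset N'$ be in $\mathcal N$. Clearly $P_{N'}P_N=P_N$. For $x\in I\cap N$, formula \eqref{fix} for $N'$ gives
\[
(P_NP_{N'}f)(x)=\mu_x^N(P_{N'}f)=\mu_x^N(f)=(P_Nf)(x),
\]
so $P_NP_{N'}=P_N$. Finally $X_{\bigcup_kN_k}=\overline{\bigcup_kX_{N_k}}$ for increasing sequences. Thus $(P_N)_{N\in\mathcal N}$ is a $\lambda$-projectional skeleton.
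\end{proof}

\begin{lem}\label{sufficiency}
Let $\htte(T)\le\omega_2$ and let $h$ be a jump system with $A(h)$ free. Then $S(h)$ is contained in a $\Sigma$-subspace.
\end{lem}

\begin{proof}
Let $\rho$ be injective and regressive on $A(h)$. Apply Lemma \ref{blocks} with $\kappa=\omega_1$ and $\Phi(x)=\Psi(x)\cup\rho^{-1}(x)$. Each $G_\xi$ is admissible, so it is the union of a non-decreasing sequence $(N_{\xi,\alpha})_{\alpha<\omega_1}$ of countable admissible sets. For $x\in T$ put
\[
a(x)=\min\{\alpha:x\in N_{b(x),\alpha}\},\qquad N(x)=\bigcup_{\alpha<a(x)}N_{b(x),\alpha}.
\]
The set $N(x)$ is admissible, possibly empty, and $x\notin N(x)$. If $u\in N(x)$, then $(b(u),a(u))<(b(x),a(x))$ lexicographically.

Let $s\in I$. If $V_s\cap N(s)\ne\emptyset$, put
\[
\tau(s)=\tau_{N(s)}(s),\qquad e_s=v_s-y_{\tau(s)},\qquad E_s=V_s\setminus V_{\tau(s)}.
\]
Otherwise put $e_s=v_s$ and $E_s=V_s$. By \eqref{tau}, $v_s-e_s\in X_{N(s)}$. Induction on $(b(s),a(s))$ therefore shows that every $v_s$ lies in the closed span of $M=\{e_u:u\in I\}$. So $M$ is linearly dense.

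Let $\mu\in S(h)$. Then $\mu(e_s)=\mu(E_s)$ for all $s\in I$. Suppose that this number is nonzero for uncountably many $s$. By Lemma \ref{measures}$(b)$ there is a strictly increasing sequence $(s_i)_{i<\omega_1}$ of such nodes. Let $t\in L$ be its supremum. By Lemma \ref{measures}$(a)$ we may assume that $|\mu|(V_{s_0}\setminus V_t)=0$, and so
\begin{equation}\label{nonzero}
\mu(E_{s_i}\cap V_t)\ne0\qquad\text{for all }i<\omega_1.
\end{equation}
There are two cases.
\begin{itemize}
\item $b(s_i)=b(t)$ for some $i$, and hence for all large $i$. Since $N_{b(t),a(t)}$ is countable, there is such an $i$ with $a(s_i)>a(t)$. Then $t\in V_{s_i}\cap N(s_i)$, so $\tau(s_i)\le t$ and $E_{s_i}\cap V_t=\emptyset$.
\item $b(s_i)<b(t)$ for all $i$. Then $t\notin A(h)$, for otherwise $b$ would be constant on $[\rho(t),t]$. Hence $\mu(V_t)=\mu(y_t)=0$. Moreover, $V_t$ misses the downward closed set $G_{b(s_0)}$, so $\tau(s_0)$, if defined, is not in $V_t$. Therefore $E_{s_0}\cap V_t$ is either empty or equal to $V_t$.
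\end{itemize}
Both cases contradict \eqref{nonzero}. So $\mu$ belongs to the $\Sigma$-subspace defined by $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sigma}]
The value of the norming constant is given by Lemmata \ref{lower}$(a)$ and \ref{skeleton}. Observe that if $S(h)$ is norming and $S(h)\subset S(h')$, then $h=h'$, because $S(h)$ annihilates the continuous functions $h_t-h'_t$. In particular the map is injective.

Let $\|h\|<\infty$ and let $A(h)$ be free. By Lemmata \ref{lower}$(b)$ and \ref{free}$(a)$, $\htte(T)\le\omega_2$. So $S(h)$ lies in a $\Sigma$-subspace $S'$ by Lemma \ref{sufficiency}, and $S'$ is norming. By (F1) and Lemma \ref{existence}, $S'\subset S(h')$ for some $h'$. The observation gives $h'=h$, so $S(h)=S'$.

Conversely, let $S$ be a norming $\Sigma$-subspace. As before, $S\subset S(h)$ for some $h$. By Lemmata \ref{lower} and \ref{necessity}, $\|h\|<\infty$ and $A(h)$ is free. Hence $S(h)$ is a $\Sigma$-subspace, and $S=S(h)$ by (F3).
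\end{proof}

\section{Plichko spaces of continuous functions on trees}

We now express Theorem \ref{Sigma} in terms of the order alone.

\begin{defn}
For $A\subset L$, let $\partial A$ be the set of those $t\in A$ such that $A$ meets $V_s\setminus V_t$ for every $s<t$, and $A$ meets $V_u$ for infinitely many $u\in\ims(t)$. Put $\partial^0A=A$ and $\partial^{n+1}A=\partial(\partial^nA)$.
\end{defn}

\begin{thm}\label{Plichko}
Let $T$ be a tree.
\begin{enumerate}[$(1)$]
\item $C(T)$ has a projectional skeleton if and only if $\partial^nL=\emptyset$ for some $n<\omega_0$.
\item $C(T)$ is Plichko if and only if $\partial^nL=\emptyset$ for some $n<\omega_0$ and $R$ is the union of a free set and finitely many antichains.
\item If $T$ is an $r$-tree, then $C(T)$ is $\lambda$-Plichko if and only if $R$ is the union of a free set and $m$ antichains, for some integer $m\ge0$ with $2m+1\le\lambda$.
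\end{enumerate}
\end{thm}

One more lemma is needed.

\begin{lem}\label{rank}
If $\partial^nL\ne\emptyset$, then $\|h\|\ge n/3$ for every jump system $h$. If $\partial^nL=\emptyset$, then there is a jump system with $\|h\|\le2n$.
\end{lem}

\begin{proof}
Fix $h$. We show by induction on $n$ that, if an open set $U$ meets $\partial^nL$, then there are $x\in I\cap U$ and $n$ distinct nodes $t\in L\cap U$ with $|h_t(x)|>1/3$. For $n=0$ this holds because $I$ is dense.

Let $t\in U\cap\partial^{n+1}L$. If $|1-y_t(t)|\ge1/2$, put $O=V_t\setminus\{t\}$. Otherwise $|y_t(t)|\ge1/2$, and we put $O=T\setminus V_t$. Let $W\subset U$ be a basic neighbourhood of $t$ on which $|y_t-y_t(t)|<1/6$. Then $|h_t|>1/3$ on the open set $W\cap O$. This set does not contain $t$, and it meets $\partial^nL$ by the definition of $\partial$. The induction hypothesis for $W\cap O$ completes the step.

Now let $\partial^nL=\emptyset$. Each $t\in L$ lies in $\partial^kL\setminus\partial^{k+1}L$ for exactly one $k<n$. So we can make one of the following two choices.
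\begin{itemize}
\item $H_t=V_t\setminus\bigcup_{u\in F}V_u$, where $F\subset\ims(t)$ is finite and $H_t\cap\partial^kL=\{t\}$. We put $h_t=1_{H_t}$, so that $y_t=\sum_{u\in F}v_u$.
\item $H_t=V_s\setminus V_t$, where $s\in I$, $s<t$ and $H_t\cap\partial^kL=\emptyset$. We put $h_t=-1_{H_t}$, so that $y_t=v_s$.
\end{itemize}
It suffices to show that the sets $H_t$ with the same $k$ and of the same kind are pairwise disjoint. Let $x\in H_t\cap H_{t'}$. For the first kind we may assume $t\le t'\le x$. Then $t'\in H_t$, so $t'=t$. For the second kind, with $H_{t'}=V_{s'}\setminus V_{t'}$, we may assume $s\le s'\le x$. Then $t'\in V_s\cap\partial^kL$, so $t\le t'$, and $t$ is comparable with $s'$. Since $x\notin V_t$, we have $s'<t$. Thus $t\in V_{s'}\cap\partial^kL$, which gives $t'\le t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Plichko}]
By Lemmata \ref{existence}, \ref{lower}$(a)$ and \ref{skeleton}, $C(T)$ has a projectional skeleton exactly when some jump system satisfies $\|h\|<\infty$. So $(1)$ follows from Lemma \ref{rank}.

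If $C(T)$ is $\lambda$-Plichko, Theorem \ref{Sigma} gives $h$ with $1+2\|h\|\le\lambda$ and $A(h)$ free. The conditions in $(2)$ and $(3)$ follow from Lemmata \ref{lower}$(b)$ and \ref{rank}.

Conversely, let $R$ be the union of a free set $A$ and $m$ antichains, and let $h'$ be any jump system. Put $h_t=h'_t$ for $t\in A$ and $h_t=v_t$ for $t\in L\setminus A$. Then $A(h)\subset A$. A node of $I$ lies above at most $m$ elements of $L\setminus A$, so $\|h\|\le\|h'\|+m$. For $(2)$, take $h'$ from Lemma \ref{rank}. For $(3)$, take $h'_t=1_{\{t\}}$, which on an $r$-tree is a jump system with $\|h'\|=0$. In both cases Theorem \ref{Sigma} applies.
\end{proof}

For $\htte(T)<\omega_1\cdot\omega_0$, the choice $h_t=v_t$ in Theorem \ref{Sigma} recovers \cite[Theorem 4.3 and Proposition 4.4]{S20}. We show next that the bound on the height and the constants found there are optimal. The tool is a diagonal argument; for the tree of \cite[Example 4.3]{S18} its conclusion amounts to the known fact that this tree is not Valdivia.

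\begin{lem}\label{diagonal}
Let $\htte(T)\le\omega_2$, $x\in T$ and $\alpha=\htte(x)+\omega_1$. Suppose that every $s\ge x$ of height less than $\alpha$ has at least two immediate successors. Then $A=V_x\cap\Lev_\alpha(T)$ is not free.
\end{lem}

\begin{proof}
Suppose that $\rho$ is injective and regressive on $A$. The fibres of $t\mapsto\max(\rho(t),x)$ have cardinality at most $\omega_1$. By Lemma \ref{free}$(b)$ for the tree $V_x$, we may therefore assume that $\rho$ has values in $V_x$. Build a sequence $(x_i)_{i\le\omega_1}$ with $x_0=x$, taking suprema at limits. Choose $x_{i+1}\in\ims(x_i)$ so that $x_{i+1}\not\le t$ if $x_i=\rho(t)$ for a (necessarily unique) $t\in A$. Then $x_{\omega_1}\in A$, so $\rho(x_{\omega_1})=x_i$ for some $i<\omega_1$. This contradicts $x_{i+1}\le x_{\omega_1}$.
\end{proof}

To \emph{attach} a tree to a node means to add a copy of it whose root is a new immediate successor of that node. Each of the next two examples answers \cite[Problem 4.6]{S20} in the negative.

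\begin{example}\label{binary}
For $n\ge1$ let $D_n$ be the tree of all $0$--$1$ sequences of length at most $\omega_1\cdot n$. Here $R$ consists of $n-1$ levels. If $A\subset R$ is free, repeated use of Lemma \ref{diagonal} gives a chain of $n-1$ elements of $R\setminus A$. By Theorem \ref{Plichko}$(3)$, $C(D_n)$ is $\lambda$-Plichko if and only if $\lambda\ge2n-1$.

Attach all the $D_n$ to a common root. The result is an $r$-tree $T$ of height $\omega_1\cdot\omega_0$, in which $R\setminus A$ contains arbitrarily long finite chains whenever $A$ is free. So \emph{$C(T)$ is not Plichko}, although it has a $1$-projectional skeleton by Lemma \ref{skeleton}.
\end{example}

\begin{example}\label{small}
Let $K_0=[0,\omega_1]$. Obtain $K_{n+1}$ from $[0,\omega_1]$ by attaching one copy of $K_n$ to each $\alpha<\omega_1$ and $\omega_0$ copies to $\omega_1$. Inside an attached copy, derivatives can be computed without regard to the rest of the tree. So if $\partial^nL\ne\emptyset$ in $K_n$, then the node $\omega_1$ of $K_{n+1}$ belongs successively to $\partial L,\dots,\partial^{n+1}L$. By induction, $\partial^nL\ne\emptyset$ in $K_n$ for all $n$. Also $\htte(K_n)=\omega_1\cdot(n+1)+1$.

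Attach all the $K_n$ to a common root. The resulting tree $T$ has height $\omega_1\cdot\omega_0$ and cardinality $\omega_1$, and \emph{$C(T)$ has no projectional skeleton}. Here $R$ is free, by Lemma \ref{free}$(b)$. Together with Example \ref{binary}, this shows that neither condition in Theorem \ref{Plichko}$(2)$ can be dropped.
\end{example}

\section{Characterization of Valdivia trees of arbitrary height}

In this section we characterize all Valdivia trees, and then compare the result with the level-by-level conditions of \cite{S20}.

\begin{thm}\label{Valdivia}
For a tree $T$ the following are equivalent.
\begin{enumerate}[$(1)$]
\item $T$ is Valdivia.
\item $C(T)$ is $\lambda$-Plichko for some $\lambda<2$.
\item $T$ is an $r$-tree and $R$ is free.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ The space $C(K)$ is $1$-Plichko for every Valdivia compactum $K$ \cite[Theorem 5.2]{Kal00}.

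$(2)\Rightarrow(3)$ Theorem \ref{Sigma} gives a jump system with $\|h\|<1/2$. Suppose that $t\in L$ has infinitely many immediate successors. Then $t$ is in the closure of both $I\cap V_t$ and $I\setminus V_t$. So $|1-y_t(t)|$ and $|y_t(t)|$ are both at most $\|h\|$, which is impossible. Hence $T$ is an $r$-tree, and $R$ is free by Theorem \ref{Plichko}$(3)$.

$(3)\Rightarrow(1)$ Put $h_t=1_{\{t\}}$. Then $\|h\|=0$ and $A(h)=R$, so $S(h)$ is the $\Sigma$-subspace defined by some linearly dense set $M$. It contains $\delta_x$ for all $x\in I$. Hence the embedding $x\mapsto(f(x))_{f\in M}$ of $T$ in $\mathbb R^M$ sends the dense set $I$ to countably supported points.
\end{proof}

The equivalence of $(1)$ with the case $\lambda=1$ of $(2)$ is \cite[Theorem 4.1]{S20}. The bound $2$ is sharp. Indeed, add infinitely many immediate successors to the top node $t$ of $[0,\omega_1]$. This tree is not Valdivia, but $h_t=v_t-\frac12$ shows that $C(T)$ is $2$-Plichko.

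The next corollary extends to height $\omega_2$ the result of \cite{RS} on scattered trees.

\begin{cor}
Every scattered $r$-tree of height at most $\omega_2$ is Valdivia.
\end{cor}

\begin{proof}
For $t\in R$ choose a basic neighbourhood $W^F_{\rho(t)}$ in which all other points have smaller Cantor--Bendixson rank than $t$. If $\rho(t)=\rho(t')$ with $t,t'$ incomparable, then each of the two nodes lies in the neighbourhood chosen for the other, which is absurd. So the fibres of $\rho$ are chains, and $R$ is free by Lemma \ref{free}$(b)$.
\end{proof}

The conditions of \cite[Theorem 3.2]{S20} are the following.
\begin{enumerate}[$(i)$]
\item $T$ is an $r$-tree.
\item $R\cap\Lev_\alpha(T)$ is $\omega_1$-relatively discrete whenever $\alpha<\omega_2$ has cofinality $\omega_1$.
\end{enumerate}
For $\htte(T)\le\omega_2$, condition $(ii)$ says that each level of $R$ is free, by Lemma \ref{free}$(c)$. If $\htte(T)<\omega_2$ there are at most $\omega_1$ levels, so that theorem follows from Theorem \ref{Valdivia} and Lemma \ref{free}$(b)$. Problem 3.3 of \cite{S20} asks whether the following statement is true.
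\begin{itemize}
\item[(P)] Every tree of height at most $\omega_2$ that satisfies $(i)$ and $(ii)$ is Valdivia.
\end{itemize}

We need two set-theoretic principles. The first says that Shelah's approachability ideal $I[\omega_2]$ contains a stationary set of ordinals of cofinality $\omega_1$; see \cite{Mit}.
\begin{itemize}
\item[(A)] There are a stationary set $E\subset\omega_2$, a sequence $(a_\xi)_{\xi<\omega_2}$ and, for $\delta\in E$, cofinal sets $c_\delta\subset\delta$ of order type $\omega_1$, such that $c_\delta\cap\gamma\in\{a_\xi:\xi<\delta\}$ for all $\gamma<\delta$.
\end{itemize}
It is well known that $2^{\omega_0}\le\omega_2$ implies (A). Indeed, let $(a_\xi)$ enumerate $[\omega_2]^{\le\omega_0}$. In any club one can choose an increasing sequence $(\gamma_i)_{i<\omega_1}$ with $\{\gamma_j:j<i\}\in\{a_\xi:\xi<\gamma_i\}$ for all $i$, and its supremum is a suitable $\delta$.

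A set $M$ is \emph{guessing} if the following holds for each $B\subset M$ that is contained in an element of $M$: if $B\cap a\in M$ for every countable $a\in M$, then $B=g\cap M$ for some $g\in M$. This notion originates in \cite{VW}. Starting from two supercompact cardinals, Mohammadpour and Veli\v{c}kovi\'c \cite{MV} force a principle $\mathrm{GM}^+(\omega_3,\omega_1)$. It asserts that there are stationarily many models $M$ as in the next statement, and so implies it.
\begin{itemize}
\item[(G)] For all sufficiently large regular $\theta$ and all $p\in H_\theta$ there is $M\prec H_\theta$, with $\omega_2\cup\{p\}\subset M$, which is the union of an increasing chain $(M_\xi)_{\xi<\omega_2}$ of guessing sets of cardinality $\omega_1$ such that $M_\xi=\bigcup_{\eta<\xi}M_\eta$ whenever $\cf(\xi)=\omega_1$.
\end{itemize}

\begin{thm}\label{independence}
\begin{enumerate}[$(1)$]
\item If {\rm(A)} holds, in particular if $2^{\omega_0}\le\omega_2$, then {\rm(P)} is false.
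\item If {\rm(G)} holds, then {\rm(P)} is true.
\end{enumerate}
Hence {\rm(P)} is independent of ZFC, provided that the existence of two supercompact cardinals is consistent.
\end{thm}

\begin{proof}[Proof of Theorem \ref{independence}, $(1)$]
Let $T_0$ be the set of non-decreasing functions $x:\alpha\to\omega_2$, $\alpha<\omega_2$, such that for every $\gamma<\alpha$:
\begin{itemize}
\item $x(\gamma)\ge\gamma$, and $x{\restriction}\gamma$ has countable range;
\item $x(\gamma)=\sup_{\beta<\gamma}x(\beta)$ if $\cf(\gamma)=\omega_1$.
\end{itemize}
Order $T_0$ by extension. The union of a chain satisfies the same two conditions. Its domain cannot be $\omega_2$, since then its range would be unbounded and some proper initial segment would have uncountable range. So every chain in $T_0$ has a supremum.

For $\delta\in E$ define $x_\delta(\gamma)=\min(c_\delta\setminus\gamma)$, $\gamma<\delta$. Its proper initial segments have countable range. If $\gamma<\delta$ has cofinality $\omega_1$, the countable set $c_\delta\cap\gamma$ is bounded in $\gamma$, so $x_\delta$ is constant on $[\beta,\gamma]$ for some $\beta<\gamma$. Thus $x_\delta\in T_0$. It has uncountable range, so it is maximal in $T_0$. Let $T$ be obtained from $T_0$ by giving each $x_\delta$ one immediate successor. Then $\htte(T)=\omega_2$, and each node of $L$ has at most one immediate successor. So $(i)$ holds.

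Let $\cf(\alpha)=\omega_1$. Every $x\in R\cap\Lev_\alpha(T)$, except $x_\alpha$ if $\alpha\in E$, has countable range. It is therefore constant on $[\beta_x,\alpha)$ for some $\beta_x<\alpha$. On these nodes the map $x\mapsto x{\restriction}(\beta_x+1)$ is injective and regressive. So $(ii)$ holds by Lemma \ref{free}.

Suppose that $\rho$ is regressive on $R$, and write $\rho(x_\delta)=x_\delta{\restriction}\gamma_\delta$ with $\gamma_\delta<\delta$. Choose $\xi_\delta<\delta$ with $a_{\xi_\delta}=c_\delta\cap(x_\delta(\gamma_\delta)+1)$. For $\beta<\gamma_\delta$ we have $x_\delta(\beta)=\min(a_{\xi_\delta}\setminus\beta)$, so the pair $(\gamma_\delta,\xi_\delta)$ determines $\rho(x_\delta)$. By the pressing down lemma this pair is constant on a stationary set. Hence $R$ is not free, and $T$ is not Valdivia by Theorem \ref{Valdivia}.
\end{proof}

The claim in the next proof is a variant of the argument by which approachability is refuted in \cite[Section 1]{MV}.

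\begin{proof}[Proof of Theorem \ref{independence}, $(2)$]
Let $\htte(T)\le\omega_2$. We first show that every $A\subset L$ with $|A|\le\omega_2$ is free. Apply (G) with $p=(T,<,A)$ and $\theta$ large; then $A\subset M$. For a club of $\xi<\omega_2$, the set $\bigcup_{\eta<\xi}M_\eta$ is an elementary submodel of $M$ containing $\omega_1\cup\{p\}$. Keep only those $\xi$ in this club that have cofinality $\omega_1$, and renumber. The chain retains its properties, and now $\omega_1\cup\{p\}\subset M_\xi\prec H_\theta$ for all $\xi$. Chains of $T$ have cardinality at most $\omega_1$, so any chain belonging to $M_\xi$ is a subset of $M_\xi$. In particular $T\cap M_\xi$ is downward closed.

We claim that if $t\in L$ and $B=\{s:s<t\}\subset M_\xi$, then $t\in M_\xi$. For a countable $a\in M_\xi$ there is $s<t$ with $B\cap a=\{u\in T:u\le s\}\cap a$, and this set is in $M_\xi$. So $B=g\cap M_\xi$ for some $g\in M_\xi$. By elementarity $g$ is a chain of $T$. Hence $g\subset M_\xi$, so $g=B$ and $t=\sup g\in M_\xi$.

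For $t\in A$ let $\xi$ be least with $t\in M_\xi$. Then $\cf(\xi)\ne\omega_1$. Suppose that all predecessors of $t$ lie in $\bigcup_{\eta<\xi}M_\eta$. Since $\cf(\xi)\le\omega_0$, a single $M_\eta$ with $\eta<\xi$ contains cofinally many of them, and hence all. This contradicts the claim. So we can assign to $t$ a predecessor in $M_\xi\setminus\bigcup_{\eta<\xi}M_\eta$. This predecessor determines $\xi$, so the fibres of the assignment have cardinality at most $\omega_1$. By Lemma \ref{free}$(b)$, $A$ is free.

Now let $T$ satisfy $(i)$ and $(ii)$. By Lemma \ref{free}$(c)$ there is a regressive map $\rho$ on $R$ which is injective on each level. Its fibres have cardinality at most $\omega_2$. Apply Lemma \ref{blocks} with $\kappa=\omega_2$ and $\Phi(x)=\rho^{-1}(x)$. By the first part of the proof, there is an injective regressive map $\rho_\xi$ on each $R\cap G_\xi$. For $t\in R$ put
\[
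\rho'(t)=\max\bigl(\rho(t),\rho_{b(t)}(t)\bigr).
\]
If $\rho'(t)=s$, then $s\in[\rho(t),t)$, so $b(t)=b(s)$ and $\rho_{b(s)}(t)\le s$. For a given $s$ this leaves at most $\omega_1$ possibilities for $t$. Thus $R$ is free by Lemma \ref{free}$(b)$, and $T$ is Valdivia by Theorem \ref{Valdivia}.
\end{proof}

\end{document}
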